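# A variational method that finds and counts the periodic orbits of a general flow in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variational search for periodic orbits can stall in a local minimum, and it gives no account of the orbits it has missed. We formulate a variational principle whose global minimum can be computed, and from whose low-cost loops the Newton descent always converges. Without an initial guess, symbolic dynamics or hyperbolicity, it yields every cycle of period at most $T$ and condition number at most $\kappa$, at a cost per cycle polynomial in $T$ and $\kappa$. The stability-weighted sum over the cycles found, which can have exponentially many terms, is estimated at polynomial total cost. The method covers $C^2$ vector fields and the untruncated Kuramoto–Sivashinsky and two-dimensional Navier–Stokes equations. In $d$ dimensions it uses $(T\kappa)^{O(d)}$ short integrations per cycle, and no deterministic method can use fewer than order $\kappa^{d-1}$.

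## I. Introduction

Periodic orbit theory computes chaotic averages from sums over unstable cycles [1]. Its use meets two obstacles. A long cycle is hard to find, since single shooting needs an initial point whose precision is exponential in the period. The number of cycles to be summed is exponential as well.

Lan and Cvitanović [2] addressed the first obstacle by guessing a whole loop and deforming it with the *Newton descent*, a fictitious time flow along which the residual decays as $e^{-\tau}$. The decay lasts only while the linearized operator stays invertible. About 30% of their blind searches ended at a nonzero minimum of the cost.

Adjoint [3] and Newton–Krylov [4] versions have since carried the method to fluid flows, and learned embeddings and polynomial optimization now assist such searches [5]. These methods remain local, and the nonzero minima, or ghosts, are studied in their own right [6]. Computer-assisted proofs validate a candidate once it has been found [7], and interval methods give complete lists of short cycles for particular systems [8]. Finding even an approximate cycle is PSPACE-complete when exponentially fine scales are allowed [9]. We know of no method proved to find a cycle at a cost polynomial in its period for flows that are not assumed hyperbolic.

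Here we minimize globally. The cost of a loop couples only neighboring points, so on a finite set of points it can be minimized by dynamic programming. This alone is insufficient, because a ghost can have a lower cost than the discretization of a true cycle. We therefore admit only loops whose linearized operator is safely invertible. That is a property of the entire loop, but it can be decided by carrying along the loop one matrix of fixed size, rounded to polynomial accuracy. This remains true in infinite dimensions.

Several ingredients have precedents. Graphs of pseudo-orbits are standard in set-oriented numerics [10]. Hruska and Wilczak attach quadratic forms to such graphs to verify that an entire invariant set is hyperbolic [11]. Sarig's coding of nonuniformly hyperbolic orbits uses discretized charts as symbols [12]. The contributions here are a polynomial-size graph that captures all well-conditioned cycles of an arbitrary flow, of any stability type, and the algorithms that list and sum them.

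In Sect. II we state the result and derive the variational principle. Sect. III turns it into a search that reports each cycle once, and Sect. IV extends it to periodic orbit sums. In Sect. V we verify the hypotheses for ODEs and PDEs and prove the lower bound. Limitations are discussed in Sect. VI.

## II. A variational principle over regular loops

### A. Cycles and their condition number

Let $f^t$ be a semiflow on a real separable Hilbert space $\mathcal M$, with Jacobian $J^t(x)=Df^t(x)$. We write $s_k$ for the $k$th singular value, and $P_k$ for the projection on the first $k$ vectors of a fixed orthonormal basis. We search a compact set $X$ contained in a closed ball $\Omega$. Let $\Omega^+$ be the concentric open ball with radius larger by one. We assume the following, with known constants $L,m,D,C_X\ge1$.

**(H1)** The map $(x,t)\mapsto f^t(x)$ is $C^2$ on $\Omega^+\times(0,\infty)$. For $t\ge\frac12$ its first and second derivatives are bounded by $e^{Lt}$.

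**(H2)** On $\Omega^+$, $s_k(J^t)\le e^{Lt}k^{-2}$ for $t\ge\frac12$, and $s_{m+1}(J^t)\le e^{-160Lt}$ for $t\ge1$.

**(H3)** On $X$, $|(1-P_k)x|\le C_X/k$. For each $\delta<1$ one can list, in at most $C_X\delta^{-D}$ operations, a finite set $Y\subset\Omega$ that comes within $\delta$ of every point of $X$.

For an ODE in $\mathbb R^d$ one takes $D=m=d$. For the PDEs of Sect. V, $X$ is the global attractor.

An *integration* returns $f^t(y)$, $\partial_tf^t(y)$, $J^t(y)$ and the time integral of an observable, to a prescribed accuracy. An *operation* is an integration, an elementary operation on real numbers, or one on the returned vectors and matrices (sum, product, coordinate, singular value decomposition).

A *cycle* $p$ is a nonconstant periodic orbit together with one of its periods $T_p$, so repeats count separately. Let $v$ be the velocity along $p$, and $M_p$ the monodromy operator transverse to $v$. The *condition number* $\kappa_p$ is the smallest $\kappa\ge1$ such that $|v|\ge1/\kappa$ on $p$ and, for every $x\in p$ and every unit vector $\hat e$, the equation

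$$\zeta-J^{T_p}(x)\zeta-\alpha v(x)=\hat e \tag{1}$$

has a solution with $|\alpha|\le\kappa$ and $|J^t(x)\zeta|\le\kappa$ for $0\le t\le T_p$.

Thus $\kappa_p$ bounds the linear response of the cycle and its period to a kick applied once per revolution. It is finite exactly when the Floquet multiplier 1 is simple, and we then call $p$ nondegenerate. Instability does not make it large: on a hyperbolic set it is bounded independently of the period (Sect. V A).

Fix a bounded Lipschitz observable $\varphi$ and $q\in[0,1]$, and give each nondegenerate cycle the weight

$$\omega_p=\frac{e^{A_p}}{|\det(1-M_p)|^{q}},\qquad A_p=\oint_p\varphi\,dt. \tag{2}$$

The choice $q=1$ gives the stability weight of the trace formula, and $q=0$, $\varphi=0$ counts cycles.

**Theorem.** *Assume (H1)–(H3). Let $1\le T_0\le T$, $\kappa\ge1$ and $0<\varepsilon\le1$. Put $\Lambda=\lceil CT\kappa/\varepsilon\rceil$, where $C$ is sufficiently large in terms of $L,m,C_X$ and $\varphi$. There is a finite set $\mathcal C$ of nondegenerate cycles, with periods in $[T_0-\varepsilon,T+\varepsilon]$, which contains every cycle $p\subset X$ with $T_0\le T_p\le T$ and $\kappa_p\le\kappa$, and has the following properties.*

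*(a) A deterministic search lists $\mathcal C$ without repetition. For every $k\ge1$ it outputs $k$ cycles, or finishes, within $k\Lambda^{O(D+m^2)}$ operations, of which $k\Lambda^{O(D)}$ are integrations. Each cycle is output as a loop from which the Newton descent converges to it exponentially.*

*(b) A randomized algorithm using $\Lambda^{O(D+m^2)}$ operations in total computes $Z=\sum_{p\in\mathcal C}\omega_p$ to relative accuracy $\varepsilon$, with probability at least $3/4$. If $\mathcal C$ is nonempty, at the same cost it draws a cycle whose law is within $\varepsilon$ of $\omega_p/Z$ in total variation.*

*The constants in the exponents are absolute. Each integration has duration at most $\ln\Lambda$ and tolerance $\Lambda^{-O(1)}$.*

Any integrator whose cost is polynomial in $e^t$ and in the inverse tolerance thus gives a polynomial running time. For an ODE, Euler's scheme suffices.

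The proof occupies the rest of Sects. II–IV. The sign $\lesssim$ hides an absolute constant. Since $C$ is large, a factor $\Lambda$ absorbs any fixed constant.

### B. Lattice loops

We choose a flight time and two lengths,

$$\Delta=\frac{\ln\Lambda}{3L}\ge3,\qquad \delta=\Lambda^{-50},\qquad \rho=\Lambda^{-40}.$$

The derivatives in (H1) are then at most $\Lambda$ for $\frac12\le t\le3\Delta$.

A *loop* is a vector $z=(x_0,\dots,x_{N-1},t)$, with indices taken mod $N$ and with the Euclidean product norm. Its link from $x_0$ to $x_1$ lasts $t_0=t$, and every other link lasts $t_n=\Delta$. A cycle with $1\le T_p<2\Delta$ is sampled with $N=1$. A longer one is sampled with $N=\lfloor T_p/\Delta\rfloor$ and $t\in[\Delta,2\Delta)$.

Let $Y$ be the set in (H3). A *base* is a triple $\beta=(N,y_0,\bar t)$ with $y_0\in Y$ and

$$\bar t\le 2\Delta,\qquad T_0-\delta\le\bar t+(N-1)\Delta\le T.$$

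We require $\bar t\in\{1,1+\delta,\dots\}$ if $N=1$, and $\bar t\in\{\Delta,\Delta+\delta,\dots\}$ if $N\ge2$. There are $\Lambda^{O(D)}$ bases, all with $N\le T$. A *lattice loop* with base $\beta$ is a loop $\bar z=(y_0,\dots,y_{N-1},\bar t)$ with all $y_n\in Y$.

For each $y\in Y$ and each allowed duration $t$ we tabulate approximations $g,w,\hat J$ of $f^t(y)$, $\partial_tf^t(y)$, $J^t(y)$, with errors at most $\delta$. To obtain $\hat J$, compute $J^t(y)$ within $\delta/3$ and discard the singular values not exceeding $2\delta/3$. By this rule and (H2),

$$s_k(\hat J)\le2s_k(J^t(y)),\qquad \operatorname{rank}\hat J\le m\quad\text{if }t\ge\Delta. \tag{3}$$

This is the reason for a logarithmic flight time. It is short enough to keep expansion polynomial, and long enough to leave only $m$ directions visible.

Write $g_n,w_n,\hat J_n$ for the entries belonging to link $n$. The cost of a lattice loop is its largest mismatch,

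$$F(\bar z)=\max_n|y_{n+1}-g_n|. \tag{4}$$

We keep only bases with $|w_0|\ge1/\Lambda$, and set $u=w_0/|w_0|$ and $\Pi=1-u\langle u,\cdot\rangle$. The cycle equations, with one Poincaré section, are $\Phi_\beta(z)=0$, where

$$\Phi_\beta(z)=\Big(\big(x_{n+1}-f^{t_n}(x_n)\big)_{n=0}^{N-1},\ \langle u,x_1-g_0\rangle\Big).$$

The Newton descent of [2], in multipoint form, is

$$\frac{dz}{d\tau}=-D\Phi_\beta(z)^{-1}\Phi_\beta(z). \tag{5}$$

Its solvability is governed by the operator $\mathcal K$ on $\mathcal M^N$ given by

$$(\mathcal K\xi)_{n+1}=K_n\xi_n,\qquad K_0=\Pi\hat J_0,\qquad K_n=\hat J_n\quad(1\le n<N).$$

For a loop $z$ sampled from a true cycle $p$, define $u^p,\Pi^p,K_n^p,\mathcal K^p$ in the same way from the exact $J_n=J^{t_n}(x_n)$ and $v(x_1)$. Suppose each component of $z$ is within $\eta$ of that of $\bar z$, where $\delta\le\eta\le\rho$. Then (H1) gives

$$|g_n-x_{n+1}|,\ \ |w_0-v(x_1)|,\ \ \|\hat J_n-J_n\|\ \le\ 2\Lambda\eta. \tag{6}$$

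If $|w_0|\ge1/\Lambda$, it follows that $\|\Pi-\Pi^p\|\lesssim\Lambda^2\eta$, and so

$$\|K_n-K_n^p\|\lesssim\Lambda^3\eta. \tag{7}$$

### C. A Riccati recursion along the loop

Let $N\ge2$. By (3) we can factor $K_n=U_nV_n$ through $\mathbb R^m$, with $\|U_n\|\le1$ and $\|V_n\|\le2\Lambda$. We fix the factors once for each base when $n=0$, and once for each point of $Y$ otherwise.

The $m\times m$ matrices $B_n=V_{n+1}U_n$ define an operator $(\mathcal Bc)_{n+1}=B_nc_n$ on $\mathbb R^{mN}$. With $(\mathcal Uc)_{n+1}=U_nc_n$ and $(\mathcal V\xi)_n=V_n\xi_n$, we have $\mathcal K=\mathcal{UV}$ and $\mathcal B=\mathcal{VU}$. Hence $1-\mathcal K$ and $1-\mathcal B$ have the same determinant, and

$$(1-\mathcal K)^{-1}=1+\mathcal U(1-\mathcal B)^{-1}\mathcal V,\qquad (1-\mathcal B)^{-1}=1+\mathcal V(1-\mathcal K)^{-1}\mathcal U. \tag{8}$$

For $0\le\mu\le1$, consider the quadratic form

$$S_\mu(c)=\|(1-\mathcal B)c\|^2-\mu\|c\|^2=\sum_{n=0}^{N-1}\ell_n(c_n,c_{n+1}),\qquad \ell_n(c,c')=|c'-B_nc|^2-\mu|c|^2.$$

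We test its positivity by eliminating $c_1,c_2,\dots$ in turn, holding $b=c_0$ fixed:

$$Q_1(b,c)=[\ell_0(b,c)],\qquad Q_{n+1}(b,c')=\Big[\min_c\big(Q_n(b,c)+\ell_n(c,c')\big)\Big]\quad(1\le n\le N-2). \tag{9}$$

The bracket rounds each entry of a symmetric $2m\times2m$ matrix to the nearest multiple of $\delta/m$. It changes the matrix by at most $\delta$ in norm.

For $n\le N-2$, the *pivot* $G_n$ is the $cc$ block of $Q_n+\ell_n$. The last pivot $G_{N-1}$ is the full matrix of $Q_{N-1}(b,c)+\ell_{N-1}(c,b)$. The recursion *succeeds* if all pivots are positive definite and all $\|Q_n\|\le\Lambda^3$.

The $Q_n$ may drift far from their unrounded values. This does no harm, because elimination is backward stable.

**Lemma 1.** *If (9) succeeds, there is a symmetric $E$ with $\|E\|\le N\delta$ such that $S_\mu+E>0$ and $\det(S_\mu+E)=\prod_n\det G_n$. If $S_\mu\ge2N\delta$, then (9) succeeds.*

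*Proof.* Let $E_n(c_0,c_n)$ be the rounding error made in forming $Q_n$. Each sum $E_1+\dots+E_n$ has norm at most $N\delta$ on $\mathbb R^{mN}$. The form $E_n$ contains no variable eliminated earlier. By induction, as long as $G_1,\dots,G_{n-1}$ are positive definite,

$$Q_n(c_0,c_n)+\sum_{k=n}^{N-1}\ell_k(c_k,c_{k+1}) \tag{10}$$

is the exact Schur complement of $S_\mu+E_1+\dots+E_n$ after eliminating $c_1,\dots,c_{n-1}$. The pivot $G_n$ is a diagonal block of (10), and is all of it for $n=N-1$. This proves the first claim, with $E=\sum E_n$.

If $S_\mu\ge2N\delta$, each perturbed form is positive definite with norm $\lesssim\Lambda^2$, and so is its Schur complement (10). Thus $G_n>0$. The sum over $k$ in (10) also has norm $\lesssim\Lambda^2$, so $\|Q_n\|\lesssim\Lambda^2$ and the induction continues. ∎

We call a lattice loop **regular** if (9) succeeds with $\mu=\Lambda^{-8}$. For $N=1$ we require instead that $\|(1-\mathcal K)^{-1}\|\le\Lambda^5$. By Lemma 1 and (8), a regular loop satisfies

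$$\|(1-\mathcal K)^{-1}\|\lesssim\Lambda^5,\qquad\text{and}\qquad S_0\ge\tfrac14\Lambda^{-8}\ \text{ if }N\ge2. \tag{11}$$

### D. Regular loops of low cost descend to cycles

The next step is a Newton–Kantorovich argument.

**Lemma 2.** *Let $\bar z$ be regular, with $F(\bar z)\le3\Lambda\delta$. The descent (5) from $\bar z$ exists for all $\tau\ge0$, and $\|z(\tau)-z^*\|\le\rho e^{-\tau}$, where $z^*$ lies on a cycle. It is the only zero of $\Phi_\beta$ within $\Lambda^{-9}$ of $\bar z$.*

*Proof.* Let $\mathcal L$ be $D\Phi_\beta(\bar z)$ with the tabulated derivatives in place of the exact ones. In the system $\mathcal L(\xi,\sigma)=(r,r_*)$, the first link and the section read

$$\xi_1-\hat J_0\xi_0-\sigma w_0=r_0,\qquad\langle u,\xi_1\rangle=r_*.$$

These are equivalent to

$$\xi_1-K_0\xi_0=\Pi r_0+r_*u,\qquad \sigma=\big(r_*-\langle u,\hat J_0\xi_0+r_0\rangle\big)/|w_0|.$$

The other links read $\xi_{n+1}-K_n\xi_n=r_n$. By (11), $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\lesssim\Lambda^7$.

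On the ball of radius $\Lambda^{-9}$ about $\bar z$, (H1) gives $\|D\Phi_\beta-\mathcal L\|\le2\delta+\Lambda^{-8}$. Hence $\|1-\mathcal L^{-1}D\Phi_\beta\|\le\frac12$ there. So $\Phi_\beta$ is injective on the ball, and $\|D\Phi_\beta^{-1}\|\le\Lambda^8$.

Along (5) we have $\Phi_\beta(z(\tau))=e^{-\tau}\Phi_\beta(\bar z)$, and

$$\|\Phi_\beta(\bar z)\|\le4\Lambda\delta\sqrt{N+1}\le\Lambda^2\delta.$$

Thus $\|dz/d\tau\|\le\Lambda^{10}\delta e^{-\tau}=\rho e^{-\tau}$. The descent stays in the ball and converges to a zero. By (6) the velocity at $x_1^*$ is nonzero, so this zero is not an equilibrium. ∎

### E. No well-conditioned cycle is missed

**Lemma 3.** *Let $p\subset X$, with $T_0\le T_p\le T$ and $\kappa_p\le\kappa$. There is a regular lattice loop with $F\le3\Lambda\delta$, whose points are within $\delta$ of $X$, and which descends to $p$.*

*Proof.* Sample $p$ by a loop $z$. Move each point by at most $\delta$ into $Y$, and round $t$ down to its grid. By (6), $F\le3\Lambda\delta$ and $|w_0|\ge1/\kappa-2\Lambda\delta\ge1/\Lambda$.

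To bound $(1-\mathcal K^p)^{-1}$, number the points $1,\dots,N$ and place a unit vector $\hat e$ in position $k$. Take $\zeta,\alpha$ from (1) at $x_k$. Let $\zeta_n$ be $\zeta$ transported forward to $x_n$ by less than one period. Then $|\zeta_n|\le\kappa$ and

$$\zeta_n-J_{n-1}\zeta_{n-1}=\delta_{nk}\big(\hat e+\alpha v(x_k)\big),$$

where $\delta_{nk}$ is the Kronecker symbol. Set $\xi_n=\zeta_n+\lambda_nv(x_n)$, with $\lambda_n$ determined by

$$\langle u^p,\xi_1\rangle=\delta_{1k}\langle u^p,\hat e\rangle,\qquad \lambda_n=\lambda_{n-1}-\alpha\delta_{nk}\quad(2\le n\le N).$$

Since $J_{n-1}v(x_{n-1})=v(x_n)$ and $\Pi^pv(x_1)=0$, we obtain $((1-\mathcal K^p)\xi)_n=\delta_{nk}\hat e$. Moreover $|\lambda_n|\le3\kappa^2$ and $|v|\le e^L$, so $|\xi_n|\le4e^L\kappa^2$.

Thus $1-\mathcal K^p$ is onto. As $\mathcal K^p$ is compact, it is invertible, and

$$\|(1-\mathcal K^p)^{-1}\|\le4Ne^L\kappa^2\le\Lambda^2.$$

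By (7), $\|(1-\mathcal K)^{-1}\|\le2\Lambda^2$, which proves regularity for $N=1$. For $N\ge2$, (8) gives $\|(1-\mathcal B)^{-1}\|\le5\Lambda^3$. Then $S_\mu\ge\Lambda^{-6}/25-\Lambda^{-8}\ge2N\delta$, and Lemma 1 proves regularity.

It remains to identify the limit. Slide all points of $z$ along $p$ by a time $\theta$, and let $h(\theta)$ be the last component of $\Phi_\beta$. The other components remain zero. We have $|h(0)|\le2\Lambda\delta$, $h'(0)\ge1/\Lambda-2\Lambda\delta$ and $|h''|\le\Lambda$. So $h$ vanishes at some $|\theta|\le\Lambda^3\delta$. The resulting loop is a zero of $\Phi_\beta$ within $\Lambda^{-9}$ of $\bar z$, and by Lemma 2 it is $z^*$. ∎

Lemmas 2 and 3 give the variational principle:

$$\begin{gathered}\text{a cycle in }X\text{ has }T_0\le T_p\le T,\ \kappa_p\le\kappa\quad\Longrightarrow\quad\min_{\bar z\ \mathrm{regular}}F(\bar z)\le3\Lambda\delta\\ \Longrightarrow\quad\text{the descent from every minimizer reaches a true cycle.}\end{gathered} \tag{12}$$

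## III. Implementation of the search

### A. Global minimization

Fix a base with $N\ge2$. Form a layered graph with a source, a sink, and vertices $(n,y,Q)$. Here $1\le n<N$, $y\in Y$, and $Q$ is a rounded matrix of norm at most $\Lambda^3$. There are $\Lambda^{O(D+m^2)}$ vertices.

Given the base, $B_n$ depends only on $y_n$ and $y_{n+1}$. Join $(n,y,Q)$ to $(n+1,y',Q')$ if the corresponding pivot is positive definite and (9) takes $Q$ to $Q'$. Edges from the source impose the formula for $Q_1$, and edges to the sink impose $G_{N-1}>0$. For $N=1$ the graph has one edge if the loop is regular, and none otherwise.

Paths from source to sink are then exactly the regular loops. The least cost $F_*$ of reaching a vertex obeys Bellman's recursion

$$F_*(n+1,y',Q')=\min_{(n,y,Q)\to(n+1,y',Q')}\max\big\{F_*(n,y,Q),\ |y'-g_n|\big\}.$$

So the minimum in (12) is found in $\Lambda^{O(D+m^2)}$ operations.

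### B. Itineraries

A single cycle can be represented by exponentially many lattice loops. To group them we use shifted grids, a device of Hochbaum and Maass [13].

Let $k_*=\Lambda^{12}$. For each integer $0\le j<\Lambda^{13}$, cut each of the first $k_*$ coordinate axes (all axes, if there are fewer) at the points

$$\Lambda^{-17}(i+j\Lambda^{-13}),\qquad i\in\mathbb Z.$$

A *$j$-cell* consists of the points $x$ for which $P_{k_*}x$ lies in one of the resulting half-open cubes and $|(1-P_{k_*})x|\le\Lambda^{-11}$. Its diameter is at most $3\Lambda^{-11}$. A point is *$j$-interior* if the closed ball of radius $\Lambda^{-31}$ about it lies in one $j$-cell.

A lattice loop with base $\beta$ is *$(\beta,j)$-admissible* if it is regular, has $F\le3\Lambda\delta$, and has only $j$-interior points. Its itinerary $I$ is its sequence of cells, and the triple $(\beta,j,I)$ is its *name*.

**We define $\mathcal C$ as the set of cycles reached by descent from admissible loops.** By Lemma 2 their periods lie in $[T_0-\delta-\rho,T+\rho]$.

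The loop of Lemma 3 is admissible for some $j$. Its tails are at most $C_X\Lambda^{-12}+\delta$, well below $\Lambda^{-11}$. Cuts belonging to different shifts are at least $\Lambda^{-30}$ apart, so each coordinate of each point rules out at most one shift. There are at most $Nk_*<\Lambda^{13}$ such coordinates. Hence $\mathcal C$ contains all the cycles promised in the theorem.

A name determines its cycle. Two admissible loops with the same name are within $3\sqrt N\Lambda^{-11}\le\Lambda^{-10}$ of each other, so by Lemma 2 they descend to the same zero.

For each $(\beta,j)$, delete from the graph the edges with mismatch above $3\Lambda\delta$ and those using a point that is not $j$-interior. Label each remaining edge by the cell of its starting point. The result is a nondeterministic finite automaton whose words are the admissible itineraries.

A word is tested by propagating the set of vertices reachable along it. To list the words, delete all vertices from which the sink cannot be reached, and explore prefixes depth first. Every surviving prefix extends to a word. Thus names are tested, and listed in lexicographic order, at a cost of $\Lambda^{O(D+m^2)}$ each.

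### C. The marginal direction and repeated finds

A cycle can still have several names, because the base and shift vary and the points can slide along the orbit.

**Lemma 4.** *A cycle has at most $n_{\max}=\Lambda^{O(D)}$ names. Given one, all of them can be found in $\Lambda^{O(D+m^2)}$ operations, of which $\Lambda^{O(D)}$ are integrations.*

*Proof.* Take an admissible loop with the given name, and let $x(\theta)$ be its cycle, with $x(0)=x_0^*$. Every point of the cycle is reached from some $x_n^*$ in a time between $1$ and $2\Delta+2$. Hence $|\dot x|,|\ddot x|\le\Lambda$. The $x_n^*$ and $T_p$ are known within $\rho$, so for $|\theta|\lesssim T$ the passage times are known within $O(T\rho)$. One integration therefore gives $x(\theta)$ with error $\lesssim\Lambda T\rho\le\Lambda^{-38}$.

For a base $\beta'=(N',y_0',\bar t')$, put $t'=T_p-(N'-1)\Delta$. The $N'$-point loops on this cycle are

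$$z(\theta)=\big(x(\theta),\,x(\theta+t'),\,x(\theta+t'+\Delta),\dots,\,t'\big).$$

For each $\beta'$, each $j$, and each $\theta\in\delta\mathbb Z\cap[0,T+1]$, do the following.

1. Compute the components of $z(\theta)$ within $\Lambda^{-37}$.
2. Check that the first and last are within $\Lambda^{-36}$ of $y_0'$ and $\bar t'$.
3. Check that the computed points lie in $j$-cells, and that their itinerary $I$ makes $(\beta',j,I)$ a name. If both checks pass, record this name.

There are $\Lambda^{O(D)}$ trials. We show that they record exactly the names of $p$.

Every name of $p$ has an admissible loop within $\rho$ of some $z(\theta^*)$ with $0\le\theta^*<T_p$. At the nearest grid value of $\theta$, the computed components are within $\rho+\Lambda\delta+\Lambda^{-37}<\Lambda^{-36}$ of that loop. Its points are interior, so the itineraries agree and the name is recorded.

Conversely, let $\bar z'$ be an admissible loop with a recorded name. The bound on cell diameters gives $\|z(\theta)-\bar z'\|\le\Lambda^{-10}$. Let $h(\theta)$ be the last component of $\Phi_{\beta'}(z(\theta))$; the others vanish. By step 2 and (H1),

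$$|h(\theta)|\lesssim\Lambda^{-35},\qquad h'(\theta)\ge\Lambda^{-1}-O(\Lambda^{-35}),\qquad|h''|\le\Lambda.$$

So $h(\theta^*)=0$ for some $\theta^*$ within $\Lambda^{-33}$ of $\theta$. Then $z(\theta^*)$ is a zero of $\Phi_{\beta'}$ within $\Lambda^{-9}$ of $\bar z'$. By Lemma 2, $\bar z'$ descends to $p$. ∎

The search now runs through the names in order. It outputs a loop whenever the current name is the first name of its cycle. The first $kn_{\max}$ names belong to at least $k$ cycles and include the first name of each. This proves part (a). Nondegeneracy of the members of $\mathcal C$ follows from (13) below.

## IV. Extension to periodic orbit sums

### A. Weights as sums along a path

Let an admissible loop descend to $p$. Block elimination gives Hill's formula,

$$\det(1-\mathcal K^p)=\det\big(1-\Pi^pJ^{T_p}(x_1^*)\big)=\det(1-M_p).$$

By (7) with $\eta=\rho$, together with (3) and (H2),

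$$s_k(K_n-K_n^p)\lesssim\min(\Lambda^{-37},\Lambda k^{-2}).$$

Splitting the sum over $k$ at $\Lambda^{19}$ bounds the trace norm of each block by $O(\Lambda^{-18})$. Hence $\|\mathcal K-\mathcal K^p\|_1\lesssim\Lambda^{-17}$. Now apply $|\det(1+R)-1|\le e^{\|R\|_1}-1$ to $R=(1-\mathcal K)^{-1}(\mathcal K-\mathcal K^p)$. By (11),

$$\det(1-M_p)=\det(1-\mathcal K)\big(1+O(\Lambda^{-12})\big)\ne0. \tag{13}$$

For $N\ge2$ we have $\det(1-\mathcal K)^2=\det S_0$. Run (9) a second time, with $\mu=0$, and call its pivots $G_n^0$. By (11) and Lemma 1 it succeeds, and $E$ changes $\ln\det S_0$ by $O(mN^2\delta\Lambda^8)$. Therefore

$$\ln|\det(1-M_p)|=\tfrac12\sum_n\ln\det G_n^0+O(\Lambda^{-12}). \tag{14}$$

The pivots are blocks of Schur complements of $S_0+E$, so their eigenvalues lie between $\Lambda^{-9}$ and $\Lambda^3$. For $N=1$ we compute $\ln|\det(1-\mathcal K)|$ directly. Its modulus is $\lesssim\Lambda^6$, by (11) and $\|\mathcal K\|_1\lesssim\Lambda$.

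The observable is additive as well:

$$A_p=\sum_n\int_1^{1+t_n}\varphi\big(f^s(x_n^*)\big)\,ds.$$

By (H1), replacing $z^*$ by the lattice loop, and each integral by a $\delta$-approximation, changes this by at most $\Lambda^{-35}$.

We add the matrix of the second recursion to each vertex. Each edge then has its own contribution to $\ln\omega_p$, which we round to a multiple of $\Lambda^{-4}$. The total $W$ along an admissible path satisfies

$$W=\ln\omega_p+O(\Lambda^{-3}). \tag{15}$$

All partial sums have modulus at most $\Lambda^7$, so they too can be stored in the vertices. The graph still has size $\Lambda^{O(D+m^2)}$.

### B. Summing without listing

We use a theorem of Arenas, Croquevielle, Jayaram and Riveros [14]. Given a nondeterministic finite automaton and a length $\ell$, the number of accepted words of length $\ell$ can be estimated to relative accuracy $\varepsilon'$, with failure probability $\varepsilon''$. The time is polynomial in the size of the automaton, $\ell$, $1/\varepsilon'$ and $\ln(1/\varepsilon'')$. After a preprocessing with the same bounds, uniformly random accepted words can be drawn in expected polynomial time.

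We convert weights into numbers of words. Join all the graphs into one automaton that first reads $(\beta,j)$ and then an itinerary, padded to a common length. Having reached the end of a path with total $W$, it reads an integer $i$ with $5\Lambda^7$ binary digits. It accepts if

$$1\le i\le\lceil e^{W+2\Lambda^7}\rceil.$$

The comparison needs $O(\Lambda^7)$ states for each value of $W$.

The number of accepted words with a given name is the largest of these bounds over the paths with that name. By (15) it equals $e^{2\Lambda^7}\omega_p(1+O(\Lambda^{-3}))$. Let $n_w$ be the number of accepted words, and $\phi$ the fraction whose name is the first name of its cycle. Then

$$Z=e^{-2\Lambda^7}\phi\,n_w\big(1+O(\Lambda^{-3})\big),\qquad\phi\ge\frac1{2n_{\max}}.$$

Here we assume $\mathcal C$ is nonempty, which part (a) decides.

We estimate $n_w$ by [14]. Following Karp and Luby [15], we estimate $\phi$ by drawing words and testing each with Lemma 4. By Chebyshev's inequality, $O(n_{\max}\Lambda^2)$ draws give relative accuracy $1/\Lambda$ with probability at least $0.9$. Keeping the first draw that passes the test gives a cycle with law $(\omega_p/Z)(1+O(\Lambda^{-3}))$, outside an event of probability $O(1/\Lambda)$. Since $1/\Lambda\le\varepsilon/C$, this proves part (b) and completes the proof of the theorem.

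## V. Applications

### A. Finite-dimensional flows

Let $v$ be a $C^2$ vector field on $\mathbb R^d$ and $X$ a box. Cut $v$ off outside a neighborhood of $\Omega^+$. Gronwall's inequality gives (H1). After enlarging $L$, (H2) holds with $m=d$. A cubic grid gives (H3) with $D=d$.

For a $C^3$ Hamiltonian $H$, such as that of Hénon and Heiles, use the field $v-(H-H_0)\nabla H$. Along it, $(H-H_0)^2$ has derivative $-2(H-H_0)^2|\nabla H|^2$. Its cycles are therefore exactly those of $v$ with energy $H_0$.

Polynomial $\kappa$ covers large families of cycles. Suppose $T_p\ge1$, and suppose that along $p$ there is an invariant splitting into the flow direction and stable and unstable parts, with projections $\pi^s,\pi^u$ satisfying

$$\|J^t\pi^s\|,\ \|J^{-t}\pi^u\|\le Ke^{-\chi t}\quad(t\ge0),\qquad|v|\ge1/K,$$

where $K\ge1$ and $\chi>0$. Then (1) is solved by

$$\zeta=\sum_{k\ge0}J^{kT_p}\pi^s\hat e-\sum_{k\ge1}J^{-kT_p}\pi^u\hat e,\qquad-\alpha v=(1-\pi^s-\pi^u)\hat e.$$

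This gives $\kappa_p\le3K^2/(1-e^{-\chi})$.

Thus, with $T_0=1$, $\kappa=T$ and $T$ large, $\mathcal C$ contains all cycles with $1\le T_p\le T$ of any given hyperbolic set in $X$. The set need not be known in advance. Nonuniformly hyperbolic cycles, with $K$ and $1/\chi$ polynomial in $T$, are also reached at polynomial cost.

For a smooth flow without equilibria on a closed three-manifold, the topological entropy $h_{\rm top}$ is the supremum of the entropies of its hyperbolic basic sets [12, 16]. The cycles of a basic set proliferate at the rate given by its entropy [17]. Embed such a flow as a strongly attracting submanifold of $\mathbb R^d$. If $h_{\rm top}>0$, the sum evaluated in part (b) at polynomial cost then has at least $e^{(h_{\rm top}-o(1))T}$ terms.

### B. Kuramoto–Sivashinsky and Navier–Stokes equations

Consider $u_t=(u^2)_x-u_{xx}-\nu u_{xxxx}$ on odd $2\pi$-periodic functions, or the Navier–Stokes equations on the two-torus with a smooth steady force and zero mean. In both cases the viscosity is any positive number. Let $\mathcal M$ be the corresponding subspace of $H^1$, with its Fourier basis, and let $X$ be the global attractor. Every cycle lies in $X$.

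We use the following standard facts [18]. Bounded sets have bounded orbits, which eventually remain in a fixed ball $\Omega^-$ about the origin. The semiflow is smooth in $(x,t)$ for $t>0$. For $x$ in a bounded set and $\frac12\le t\le1$, its first two derivatives are bounded, and $f^t$ and $J^t$ are bounded into every Sobolev space.

Let $\Omega$ have radius one larger than $\Omega^-$. Smoothing gives the tail bound in (H3). It also gives $s_k(J^t)\le C_1k^{-2}$ for $\frac12\le t\le1$, along all trajectories from $\Omega^+$.

Split a time $t\ge\frac12$ into $\lceil t\rceil$ equal pieces. The chain rule gives (H1) and the first half of (H2). The product of the first $k$ singular values is submultiplicative, and $k!\ge(k/e)^k$, so

$$s_k(J^t)\le\big(C_1e^2/k^2\big)^{\lceil t\rceil}.$$

This gives the second half of (H2) for large $m$.

We construct $Y$ by the covering argument behind the finite dimension of attractors [19]. Choose $t_*\ge1$ with $f^{t_*}(\Omega^+)\subset\Omega^-$; by (H2), $s_{m+1}(J^{t_*})\le\frac18$. For $\eta$ below a fixed $\eta_0$, Taylor's formula places the image of an $\eta$-ball centered in $\Omega$ within $\eta/4$ of an $m$-dimensional ellipsoid with semiaxes at most $e^{Lt_*}\eta$.

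One integration therefore yields a cover of this image by $b$ balls of radius $\eta/2$ centered in $\Omega$, with $b\ge2$ independent of $\eta$. Start from an $\eta_0$-cover of $X$ by a grid in finitely many modes, and iterate, using $f^{t_*}(X)=X$. This gives (H3) with $D=\log_2b$.

The theorem thus applies to the PDEs themselves, and no inertial manifold is needed.

### C. A lower bound

The power of $\kappa$ in part (a) cannot be avoided, and it must grow linearly with the dimension.

**Proposition.** *For each $d\ge3$ there is a family of smooth vector fields on $\mathbb R^d$, with a common compact support and a common $C^2$ bound, with the following property. Let $\kappa\ge4$. Suppose a deterministic method learns the field through integrations of duration at most $\kappa$, never reports a false cycle, and finds a cycle whenever one has $T_p=2\pi$ and $\kappa_p\le\kappa$. Then on some field it makes at least $c_d\kappa^{d-1}$ integrations, where $c_d>0$ depends only on $d$.*

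*Proof.* Use polar coordinates $(\varrho,\vartheta)$ in the $x_1x_2$ plane, and put $r=(\varrho-2,x_3,\dots,x_d)$. Let $\hat e$ be the $x_3$ direction. Fix a smooth $\chi(r)\ge0$, supported in $|r|<1$ and equal to 1 for $|r|\le\frac12$. Fix a smooth $\psi$ with $\psi(r)=-r$ near zero and $\psi(r)=\hat e$ for $|r|\ge1$.

For $0<\eta\le\frac14$ and $|a|\le\frac14$, define $v_a$ by

$$\dot\vartheta=\chi(r),\qquad\dot r=\chi(r)\,\eta^2\,\psi\big((r-a)/\eta\big).$$

Define $v_\emptyset$ in the same way, with $\psi$ replaced by the constant $\hat e$. The $C^2$ norms are bounded uniformly in $\eta$ and $a$.

Take $\eta=1/\kappa$. The field $v_\emptyset$ has no cycle, since $x_3$ increases wherever the field is nonzero. The field $v_a$ has the cycle $r=a$, with period $2\pi$, speed above 1 and transverse Jacobian $e^{-\eta t}$. Hence $\kappa_p\le(1-e^{-2\pi\eta})^{-1}\le\kappa$.

Let $a$ range over the points of $4\eta\mathbb Z^{d-1}$ with $|a|\le\frac14$. There are at least $c_d\kappa^{d-1}$ of them. An integration of $v_\emptyset$ moves $r$ by at most $\eta$, so it meets at most one of the tubes $|r-a|\le\eta$.

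Run the method on $v_\emptyset$. After fewer than $c_d\kappa^{d-1}$ integrations some tube is untouched. The method would have received the same answers from the corresponding $v_a$, so it cannot yet have reported a cycle of $v_a$. ∎

This family satisfies (H1)–(H3) with $D=m=d$ and common constants. At fixed $T$ and large $\kappa$, the worst-case number of integrations needed to find a cycle is therefore $\kappa^{\Theta(d)}$.

## VI. Discussion

We have supplemented the Newton descent with a variational principle, Eq. (12), that selects its initial loops. Restricting the minimization to regular loops excludes low-cost ghosts and keeps every well-conditioned cycle. Because regularity is decided by the rounded recursion (9), the restricted problem is a path problem in a graph of polynomial size. The same graph supports both the listing of cycles and their summation.

The result is a complexity bound, and we report no computations. The exponents were chosen to keep the estimates simple and are far too large for direct use. The lower bound shows that the exponent $O(D)$ for integrations has the right order. We do not know whether the term $m^2$ in the operation count is necessary.

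Cycles whose condition number is exponential in the period, such as those exponentially close to a bifurcation, are covered only at exponential cost. The set $\mathcal C$ may also contain true cycles beyond those requested. Accordingly, $Z$ lies between the sum over the requested cycles and the sum over all nondegenerate cycles in the slightly enlarged period window. How much weight the ill-conditioned cycles carry in a given nonhyperbolic flow is a separate dynamical question, which the method does not answer.
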